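\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}[1]{{\mathfrak #1}}
\newcommand\Homeo{\operatorname{Homeo}}
\newcommand\Int{\operatorname{int}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\title[Continuous conjugacy invariants]
{Continuous conjugacy invariants of annulus homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the closed annulus. We construct nonconstant continuous
conjugacy invariants on the group of homeomorphisms of $A$ fixing the
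boundary pointwise. This solves a problem of Le Roux, Passeggi,
Sambarino and Wolff. We also answer their question about the torus:
homeomorphisms whose rotation sets have empty interior are not all
weakly conjugate. In both cases the invariants map onto the Hilbert
cube.

The construction uses the cocycle $f^*\alpha-\alpha$ and its local
rotation numbers. They single out periodic orbits which cannot collapse
in a uniform limit, and they show that the forcing order on the
pseudo-Anosov braid types of such orbits is dense.
\end{abstract}

\maketitle

\section{Introduction and the statement of the results}\label{S:intro}

Let $S$ be a compact connected orientable surface and let $\Homeo_0(S)$
be the identity component of its group of homeomorphisms, with the
uniform topology. This paper is about continuous functions on
$\Homeo_0(S)$ which are constant on conjugacy classes.

Our tool comes from the work of Gal and K\k edra \cite{GK}. If a
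homeomorphism $f$ preserves the class of a one-cocycle $\alpha$ then
$f^*\alpha-\alpha$ has a primitive $\F K(f)$, so that
\begin{equation}\label{Eq:K}
\F K(f)(y)-\F K(f)(x)=\int_x^y f^*\alpha-\alpha .
\end{equation}
They observe that $\F K(f)$ can be taken continuous, and they prove
that $f$ is undistorted by comparing its averages, the local rotation
numbers, along two orbits. We use the same averages to keep periodic
points apart while $f$ varies.

The argument has two parts. Sections \ref{S:cocycles}
and~\ref{S:forcing} deal with periodic orbits in the open annulus.
The invariants are constructed and evaluated in Sections
\ref{S:invariants} and~\ref{S:values}.

\subsection{Weak conjugacy}

Two elements of a topological group are {\bf weakly conjugate} if no
continuous conjugacy invariant with values in a Hausdorff space
distinguishes them. For orientation preserving homeomorphisms of the
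circle this means that their rotation numbers are equal. Le Roux,
Passeggi, Sambarino and Wolff \cite{LPSW} studied the relation for
surfaces. They proved that the time-one map of any $C^1$ vector field
is weakly conjugate to the identity. In particular, the rotation
interval of an annulus homeomorphism is not an invariant of weak
conjugacy. In \cite[Section 1.4]{LPSW} they ask two questions.

\begin{enumerate}
\item
Does the group $\Homeo(A,\partial A)$ of homeomorphisms of the closed
annulus fixing the boundary pointwise consist of a single weak
conjugacy class?
\item
Are all elements of $\Homeo_0(\B T^2)$ whose rotation sets have empty
interior weakly conjugate?
\end{enumerate}

Both answers are negative. The following three statements are proven
in Sections \ref{SS:family}--\ref{SS:proof_classes}.

\begin{theorem}\label{T:cube}
Let $A$ be a closed annulus. Suppose that either $S=A$ or $A$ is
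embedded in the interior of $S$ with noncontractible core. There exist
continuous conjugacy invariants
$$
u_k\colon\Homeo_0(S)\to[0,1],\qquad k\in\B N,
$$
and a continuous family $f_t$, $t\in[0,1]^{\B N}$, in the identity
component of $\Homeo(A,\partial A)$, such that $u_k(f_t)=t_k$ whenever
$t_k\in\{0,1\}$. The map $t\mapsto(u_k(f_t))_{k\in \B N}$ is onto the
Hilbert cube.
\end{theorem}

Here $f_t$ is extended to $S$ by the identity. Notice that the whole
group $\Homeo(A,\partial A)$ is contained in $\Homeo_0(A)$, so the case
$S=A$ answers the first question.

\begin{corollary}\label{C:classes}
The identity component of $\Homeo(S,\partial S)$ is a single weak
conjugacy class if and only if $S$ is the disc or the sphere. In all
other cases it has continuum many classes, and no finite family of
continuous real conjugacy invariants distinguishes all of them.
\end{corollary}

\begin{theorem}\label{T:torus}
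Let $a<b$. There is a continuous conjugacy invariant
$\Homeo_0(\B T^2)\to[0,1]^{\B N}$ whose restriction to the
homeomorphisms with rotation set $[a,b]\times\{0\}$ is surjective.
\end{theorem}

\subsection{Forcing and continuous invariants}\label{SS:intro_forcing}

Let $\B A=\B R/\B Z\times\B R$. We identify it with $\B C\setminus\{0\}$
by $(\xi,\eta)\mapsto e^{2\pi(\eta+i\xi)}$. Let $\HH$ be the group of
orientation preserving homeomorphisms of $\B S^2=\B C\cup\{\infty\}$
fixing $0$ and $\infty$. It is path-connected, and in it uniform
convergence on $\B S^2$ is the same as uniform convergence on compact
subsets of $\B A$.

Consider pairs $(f,P)$, where $f\in\HH$ and $P\subset\B A$ is a
nonempty finite invariant set. Two pairs $(f,P)$ and $(f',P')$ have the
same {\bf braid type} if there is $h\in\HH$ such that $hP=P'$ and
$hfh^{-1}$ is isotopic to $f'$ in $\HH$ relative to $P'$. A type is
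{\bf pseudo-Anosov} if it is represented by a pseudo-Anosov map of the
sphere with marked points $P\cup\{0,\infty\}$. Let $\CC(\beta)\subset\HH$
be the set of maps having an invariant set of type $\beta$. One says
that $\beta$ {\bf forces} $\gamma$ if $\CC(\beta)\subset\CC(\gamma)$.

A periodic orbit, and also its type, is called {\bf primitive} if its
least period is equal to the order of its rotation number in
$\B Q/\B Z$. The next theorem is the core of the paper (see Section
\ref{SS:proof_forcing} for the proof).

\begin{theorem}\label{T:forcing}
Every pseudo-Anosov type forces primitive pseudo-Anosov types of
arbitrarily large period. If a primitive pseudo-Anosov type $\beta$
forces a primitive type $\gamma\neq\beta$ then:
\begin{enumerate}
\item
$\CC(\beta)$ is contained in the interior of $\CC(\gamma)$;
\item
there is a primitive pseudo-Anosov type $\delta\notin\{\beta,\gamma\}$
which is forced by $\beta$ and forces $\gamma$.
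\end{enumerate}
\end{theorem}

To apply it to compact surfaces we associate with $f\in\Homeo_0(S)$
certain elements of $\HH$, called the {\bf models} of $f$.
\begin{itemize}
\item
If $S=A=\B R/\B Z\times[0,1]$, the model is the extension of $f$ which
preserves each horizontal circle outside $A$ and acts on it as $f$ acts
on the nearest boundary circle.
\item
If $S$ is closed of positive genus, fix a noncontractible simple closed
curve and identify the corresponding annular cover with $\B A$. For the
torus, every lift of $f$ is a model. In higher genus, the model is the
lift obtained by lifting an isotopy from the identity to $f$.
\end{itemize}
We say that $f$ {\bf exhibits} $\beta$ if some model of $f$ belongs to
$\CC(\beta)$. The following two results are proven in
Section~\ref{S:invariants}.

\begin{theorem}\label{T:invariant}
Let $S$ be the closed annulus or a closed surface of positive genus.
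Suppose that a primitive pseudo-Anosov type $\beta$ forces a primitive
type $\gamma\neq\beta$. Then there is a continuous conjugacy invariant
$u\colon\Homeo_0(S)\to[0,1]$ which is equal to $1$ on the maps
exhibiting $\beta$ and to $0$ on the maps not exhibiting $\gamma$.
\end{theorem}

\begin{corollary}\label{C:chaos}
For these surfaces, the property of exhibiting some pseudo-Anosov type
is preserved by weak conjugacy. If an iterate of $f\in\Homeo_0(A)$ has
this property then every homeomorphism weakly conjugate to $f$ has
positive topological entropy.
\end{corollary}

We do not obtain a complete classification. In particular, we do not
know whether every homeomorphism of $A$ exhibiting no pseudo-Anosov
type is weakly conjugate to the identity.

\subsection{Fixed points and horseshoes}

Given a path $f_s$ in $\HH$ from the identity to $f$ and distinct
points $z,w\in\B C$, let $\Theta(z,w)$ be the variation of
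$\frac1{2\pi}\arg(f_sw-f_sz)$ along the path. If $z$ and $w$ are fixed
by $f$ then $\Theta(z,w)$ is an integer. This gives a simple criterion,
proven in Section~\ref{SS:proof_fixed}.

\begin{theorem}\label{T:fixed}
Let $x\neq y$ be fixed points of $f\in\Homeo_0(A)$. Suppose that the
integers $\Theta(0,x)$, $\Theta(0,y)$ and $\Theta(x,y)$, computed for
the model of $f$, are pairwise distinct. Then $\{x,y\}$ has
pseudo-Anosov type. Consequently, $f$ is not weakly conjugate to a
homeomorphism of zero entropy.
\end{theorem}

\begin{example}\label{E:twists}
Let $x,y$ be interior points of $A$ with $|x|<|y|$. First move $x$ once
around its horizontal circle, by an isotopy supported in a thin annulus.
Then give two full turns to a disc containing $x$ and $y$, by an isotopy
supported in a slightly larger disc in $A$. The three integers of the
resulting map are $1$, $0$ and $2$. Thus it is not weakly conjugate to
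the identity, although it can be chosen to be the product of two
time-one maps of smooth flows.
\hfill$\diamondsuit$
\end{example}

By a {\bf rotational Smale horseshoe} of $g\in\Homeo_0(A)$ we mean a
horseshoe with two strips in an embedded rectangle, satisfying the
Conley--Moser conditions \cite[Chapter III]{Moser}, whose two fixed
points have different values of $\Theta(0,\cdot)$. The next corollary
is proven in Section~\ref{SS:proof_horseshoe}.

\begin{corollary}\label{C:horseshoe}
If an iterate of $f\in\Homeo_0(A)$ has a rotational Smale horseshoe
then $f$ is not weakly conjugate to a homeomorphism of zero entropy.
\end{corollary}

\subsection*{Historical remarks}

The continuous invariants of torus homeomorphisms compared in
\cite{LPSW} are the interior of the rotation set, whose continuity is
due to Misiurewicz and Ziemian \cite{MZ}, and the translation length on
the fine curve graph \cite{BHMMW}. Both are trivial on the maps in
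Theorem~\ref{T:torus}. Continuous quasimorphisms were found by Bowden,
Hensel and Webb \cite{BHW}. Jia and Long \cite{JL} have recently
constructed ones which detect maps supported in certain proper
subsurfaces, such as one-holed tori. Barcodes \cite{LSV} are continuous
invariants for area preserving conjugacy. In the opposite direction,
pseudo-rotations have conjugates converging to a rotation in the annulus
(Militon \cite{Militon}) and, in the totally irrational case, in the
torus (Kwapisz \cite{Kwapisz}).

For braid types and forcing we refer to Boyland \cite{B94}. Lemma
\ref{L:dichotomy} is his \cite{B92}. The continuation of periodic orbits
along isotopies is due to Asimov and Franks \cite{AF} and Hall
\cite{Hall}, and Lemma \ref{L:continuation} and Proposition
\ref{P:persistence} are versions of their argument. Approximation
properties of the forcing relation were studied by Los \cite{Los} using
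train tracks. Our contribution is the interpolation by \emph{primitive}
orbits in Proposition \ref{P:interpolation} and its use in an argument
modelled on Urysohn's lemma.

\section{Cocycles and primitive orbits}\label{S:cocycles}

The main result of this section is Lemma \ref{L:clopen}, which says
that a primitive orbit cannot degenerate as long as it stays in a
compact subset of $\B A$.

\subsection{The one-cocycle $\F K$}\label{SS:K}

Let $f\in\HH$ and let $F\subset\B S^2$ be a finite invariant set
containing $0$ and $\infty$. A class in $H^1(\B S^2\setminus F;\B Z)$ is
represented by a map $\theta\colon\B S^2\setminus F\to\B R/\B Z$. If $f$
preserves the class then there is a continuous function
$\F K\colon\B S^2\setminus F\to\B R$ with
$$
\F K=\theta\circ f-\theta\mod\B Z.
$$
It is unique up to an integer and satisfies \eqref{Eq:K} for
$\alpha=d\theta$. If $O\subset \B S^2\setminus F$ is an orbit of period
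$q$ then $\F K(O):=\sum_{x\in O}\F K(x)$ is an integer. We call
$\F K(O)/q\in\B Q/\B Z$ the {\bf rotation number} of $O$ with respect to
the class. Changing $\theta$ within its class adds a coboundary to
$\F K$ and does not affect this number. Up to sign it is the local
rotation number of \cite{GK}. When no class is mentioned we mean the
class $\F a$ of $\theta=\frac1{2\pi}\arg$.

\begin{lemma}\label{L:basic}
Let $f\in\HH$.
\begin{enumerate}
\item
The rotation number of a periodic orbit depends only on its type.
\item
Let $D\subset\B A$ be a connected set on which $\frac1{2\pi}\arg$ has a
continuous real branch. If $f^jD=D$, where $j\geq1$, then every periodic
orbit meeting $D$ has rotation number in $\frac1j\B Z/\B Z$.
\item
If $P$ lies in an invariant annulus $\B R/\B Z\times I$ then the type of
$(f,P)$ depends only on the restriction of $f$ to this annulus.
\item
Neither a fixed point nor an orbit lying on an invariant horizontal
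circle has pseudo-Anosov type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation preserves $\F a$. Along an isotopy relative to $O$ the
integer $\F K(O)$ can be chosen to vary continuously.

(2) Let $\vartheta$ be the branch. The function
$\sum_{i<j}\F K\circ f^i-\vartheta\circ f^j+\vartheta$ is a constant
integer $k$ on $D$. Summing over $q$ iterates of $f^j$ gives
$j\F K(O)=qk$.

(3) Apply the Alexander trick in the two complementary discs.

(4) There is no pseudo-Anosov map with three marked points. If an orbit
of period $q\geq2$ lies on an invariant horizontal circle then $f^q$
preserves an arc between two consecutive points of the orbit. An iterate
of a pseudo-Anosov class preserves no such arc.
\end{proof}

\subsection{Primitive orbits}

Let $W_q:=\{(f,x)\in\HH\times\B A\,|\,f^qx=x\}$. For a primitive type
$\gamma$ of period $q$, let $W(\gamma)\subset W_q$ consist of the pairs
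for which the orbit of $x$ has type $\gamma$.

\begin{lemma}\label{L:clopen}
The set $W(\gamma)$ is open and closed in $W_q$.
\end{lemma}

\begin{proof}
Locally in $f$, the function $\F K$ can be chosen to be jointly
continuous in $f$ and $x$. Hence the residue of the integer
$p=\sum_{i<q}\F K(f^ix)$ modulo $q$ is locally constant on $W_q$. Let
$W'$ be the open and closed subset on which $p$ is coprime to $q$. It
contains $W(\gamma)$. If $(f,x)\in W'$ and $x$ has least period $d$ then
$q/d$ divides both $p$ and $q$. Thus $d=q$.

It remains to show that the type is locally constant on $W'$. Let
$(f_n,x_n)\to(f,x)$ in $W'$. The points $f^ix$, $0\leq i<q$, are
distinct, so there are $h_n\in\HH$ converging to the identity with
$h_n(f_n^ix_n)=f^ix$ for all $i$. The maps $h_nf_nh_n^{-1}$ converge to
$f$ and agree with $f$ on the orbit of $x$. Isotopy classes relative to
a finite set are open, so the types are equal for large $n$.
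\end{proof}

\begin{lemma}\label{L:dichotomy}
A primitive type of period $q$ is either pseudo-Anosov or represented
by a rigid rotation of order $q$.
\end{lemma}

\begin{proof}
An element of $\HH$ of finite order is conjugate to a rotation. By the
Nielsen--Thurston classification \cite{FLP} it suffices to exclude a
representative $(f,O)$ preserving a nonempty finite family of disjoint
simple closed curves, each with at least two marked points on either
side.

The curves of the family separating $0$ from $\infty$ are linearly
ordered, so $f$ preserves each of them and both of its sides. The orbit
$O$ would then lie on one side, leaving a single marked point on the
other. Therefore all the curves bound discs in $\B A$. The outermost
discs are permuted by $f$. Such a disc $D$ contains two points of $O$,
so $f^jD=D$ for some $0<j<q$. By Lemma \ref{L:basic}(2) the orbit is not
primitive.
\end{proof}

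\subsection{Continuation}

We use the standard properties of the fixed point index \cite{Jiang}.
For $E\subset[0,1]\times\B A$ we denote its slice at $t$ by $E_t$.

\begin{lemma}\label{L:continuation}
Let $\gamma$ be a primitive type of period $q$ and let $f_t$ be a path
in $\HH$. Let $E$ be a compact and relatively open subset of
$$
\{(t,x)\in[0,1]\times\B A\,|\,(f_t,x)\in W(\gamma)\}.
$$
If the index of $f_0^q$ on $E_0$ is nonzero then
$f_1\in\Int\CC(\gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:clopen} the compact set $E$ is open in
$\{(t,x)\,|\,f_t^qx=x\}$. By homotopy invariance the index of $f_1^q$ on
$E_1$ is nonzero. Choose a compact neighbourhood $U\subset\B A$ of $E_1$
containing no other fixed point of $f_1^q$. If $g_n\to f_1$ then $g_n^q$
has a fixed point $x_n\in U$ for large $n$. All accumulation points of
this sequence lie in $E_1$. Since $W(\gamma)$ is open in $W_q$, we get
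$(g_n,x_n)\in W(\gamma)$ for large $n$.
\end{proof}

\section{Forcing}\label{S:forcing}

Throughout this section $\varphi\in\HH$ is a pseudo-Anosov map with the
set of marked points $Z=P\cup\{0,\infty\}$.

\subsection{On pseudo-Anosov maps}

We recall the classical facts that we need; see \cite{FLP},
\cite{Handel} and \cite{B94}.

\begin{itemize}
\item[(PA1)]
Each iterate $\varphi^q$, $q\geq1$, has finitely many fixed points.
Those outside $Z$ have nonzero index.
\item[(PA2)]
Let $x\notin Z$ and $y\neq x$ be fixed by $\varphi^q$. Let $c$ be a path
from $x$ to $y$ which meets $Z$ at most at its final point. Then
$\varphi^qc$ is not homotopic to $c$ through such paths.
\item[(PA3)]
For every finite invariant set $F\supset Z$ there is a Markov partition
whose open rectangles $\Delta_i$ are disjoint from $F$. Its graph has an
edge from $i$ to $j$ for each component of
$\Delta_i\cap\varphi^{-1}\Delta_j$. Any two vertices are joined by
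directed paths of all sufficiently large lengths. The coding of points
by bi-infinite paths is finite-to-one, and only finitely many periodic
points lie on the sides of the rectangles.
\item[(PA4)]
A homeomorphism isotopic to $\varphi$ relative to $Z$ has positive
topological entropy.
\end{itemize}

\subsection{Orbits with nonzero rotation numbers}

Fix $F$ and a partition as in (PA3). Let
$\theta\colon\B S^2\setminus F\to\B R/\B Z$ represent a
$\varphi$-invariant class and let $\F K$ be as in Section \ref{SS:K}.
Choose a real branch $\theta_i$ of $\theta$ on each $\Delta_i$. On the
component corresponding to an edge $e$ from $i$ to $j$, the function
\begin{equation}\label{Eq:weight}
\F K-\theta_j\circ\varphi+\theta_i
\end{equation}
is a constant integer, the {\bf weight} of $e$. If a periodic orbit $O$
avoids the sides then $\F K(O)$ is the total weight of its itinerary.

\begin{lemma}\label{L:nonconstant}
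If the class of $\theta$ is nonzero then there are two closed paths
with different mean weights.
\end{lemma}

\begin{proof}
Suppose that all closed paths have mean weight $r$. There are closed
paths of coprime lengths, so $r$ is an integer, and after subtracting it
from $\F K$ we have $r=0$. The graph is strongly connected, so there are
integers $b_i$ such that each edge from $i$ to $j$ has weight $b_j-b_i$.
Replacing $\theta_i$ by $\theta_i+b_i$ makes all weights zero. The
function $\vartheta$ equal to $\theta_i$ on $\Delta_i$ then satisfies
$$
\vartheta\circ\varphi=\vartheta+\F K
$$
on a dense open set.

Let $D$ be the set of points of $\B S^2\setminus F$ having no
neighbourhood to which $\vartheta$ extends continuously. Since $\F K$ is
continuous, $\varphi D=D$. The set $D$ is contained in the finite graph
formed by the sides of the rectangles, and we include $F$ among the
vertices of this graph. Across an open edge, $\vartheta$ jumps by a
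constant integer. Thus if $D$ is infinite then it contains a segment of
a stable or an unstable leaf. The backward or forward iterates of this
segment are embedded arcs of unbounded transverse measure, and these
cannot all lie in the graph.

So $D$ is finite, and $\theta$ has a continuous real branch on
$\B S^2\setminus(F\cup D)$. Every loop in $\B S^2\setminus F$ can be
moved off $D$. Hence the class of $\theta$ is zero.
\end{proof}

\begin{lemma}\label{L:prime}
Consider finitely many nonzero $\varphi$-invariant classes in
$H^1(\B S^2\setminus F;\B Z)$. For every sufficiently large prime $m$
there is an orbit of period $m$ in $\B S^2\setminus F$ whose rotation
number with respect to each of these classes is nonzero in $\B Q/\B Z$.
\end{lemma}

\begin{proof}
A closed path $c$ has a vector $v(c)$ of mean weights, with one
coordinate for each class. By Lemma \ref{L:nonconstant} no coordinate is
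constant on the convex hull of these vectors. The hull is bounded, and a
convex set is not covered by finitely many hyperplanes none of which
contains it. Hence some convex combination $v=\sum\tau_iv(c_i)$ has no
integer coordinate.

For large $m$ form a closed path by going $\tau_im/|c_i|+O(1)$ times
around each $c_i$, where $|c_i|$ is the length, and inserting connecting
paths of bounded length. By (PA3) we can make the total length exactly
$m$. The mean weight vector of this path tends to $v$, so it has no
integer coordinate for large $m$. In particular, the path is not the
repetition of one edge. If $m$ is prime, it defines a bi-infinite path
of least period $m$.

Only finitely many periodic paths code points on the sides. So for
large prime $m$ our path is the itinerary of an orbit avoiding the
sides. This orbit has period $m$, and its rotation numbers are the mean
weights modulo $\B Z$.
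\end{proof}

\subsection{Persistence}

\begin{proposition}\label{P:persistence}
Let $\beta$ be the type of $(\varphi,P)$. If $\varphi$ has a primitive
orbit of type $\gamma$ in $\B A\setminus P$ then
$\CC(\beta)\subset\Int\CC(\gamma)$.
\end{proposition}

\begin{proof}
Both sets are invariant under conjugation. So it suffices to take an
isotopy $f_t$ relative to $Z$ with $f_0=\varphi$ and to prove that
$f_1\in\Int\CC(\gamma)$. Let $x$ be a point of the orbit, let $q$ be its
period, and put $X=\B S^2\setminus Z$. Lift $f_t^q$ to an isotopy
$\psi_t$ of the universal cover of $X$ such that $\psi_0$ fixes a lift
$\tilde x$ of $x$. Define
$$
E:=\{(t,y)\in[0,1]\times X\,|\,(f_t,y)\in W(\gamma)
\text{ and $\psi_t$ fixes a lift of $y$}\}.
$$
Each of the two conditions is locally constant on the set of pairs
$(t,y)\in[0,1]\times X$ with $f_t^qy=y$. By (PA2) we have $E_0=\{x\}$,
and the index at $x$ is nonzero by (PA1). In order to apply Lemma
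\ref{L:continuation} it remains to show that $E$ does not accumulate on
$[0,1]\times Z$.

Suppose that it accumulates at a point with second coordinate $z\in Z$.
Then $f_t^qz=z$ for all $t$. Choose discs $V\subset U$ around $z$ such
that $U\cap Z=\{z\}$ and $f_t^qV\subset U$ for all $t$. Take
$(s,y)\in E$ with $y\in V$, and a lift $\tilde y$ fixed by $\psi_s$. Let
$\widetilde U$ be the component of the preimage of $U\setminus\{z\}$
containing $\tilde y$. The path $t\mapsto\psi_t\tilde y$ projects into
$U$ and passes through $\tilde y$. Hence
$\psi_0\tilde y\in\widetilde U$.

Let $c$ be the projection of a path from $\tilde x$ to $\tilde y$,
followed by an arc in $V$ from $y$ to $z$. The lifts of $c$ and of
$\varphi^qc$ starting at $\tilde x$ both have their tails in
$\widetilde U$. So $c$ and $\varphi^qc$ are homotopic in the sense of
(PA2), which is a contradiction.
\end{proof}

\subsection{Interpolation}

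The next result replaces $P$ by a long primitive orbit which still
forces a given one. The long orbit is chosen so that its linking numbers
distinguish the given orbit from all other orbits of the same period and
from the two ends of the annulus.

\begin{proposition}\label{P:interpolation}
Suppose that $\varphi$ has a primitive orbit $Q\subset\B A\setminus P$
of type $\gamma$. For every sufficiently large prime $m$, the map
$\varphi$ has a primitive orbit $R\subset\B A\setminus P$ of period $m$
whose type is pseudo-Anosov and forces $\gamma$.
\end{proposition}

\begin{proof}
Let $q$ be the period of $Q$. Let $Q_0=Q,Q_1,\dots,Q_s$ be all the
orbits of $\varphi$ in $\B A$ of period $q$, including any contained in
$P$. Put $F=Z\cup Q_0\cup\dots\cup Q_s$ and let
$\F a_j\in H^1(\B S^2\setminus F;\B Z)$ be the class of the map
$$
w\mapsto\frac1{2\pi}\sum_{z\in Q_j}\arg(w-z).
$$
A class is determined by its values on small loops around the points of
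$F$. Looking at these values we see that the classes
\begin{equation}\label{Eq:classes}
\F a,\qquad\F a_0,\qquad\F a_0-q\F a,\qquad
\F a_0-\F a_j\quad(1\leq j\leq s)
\end{equation}
are $\varphi$-invariant and nonzero. Let $R$ be an orbit of prime period
$m>q$ given for them by Lemma \ref{L:prime}. It is primitive because its
rotation number with respect to $\F a$ is nonzero.

Let $f_t$ be any isotopy in $\HH$ relative to $R$ with $f_0=\varphi$. We
shall prove that $f_1\in\CC(\gamma)$. Fix a path in $\HH$ from the
identity to $\varphi$ and continue it by the isotopy up to time $t$. Let
$\Theta_t$ be the function $\Theta$ of the resulting path. Then
$\Theta_t(z,w)$ is symmetric in $z\neq w\in\B C$ and continuous in all
three variables. An orbit $O\subset\B A$ of $f_t$ of period $q$ is
disjoint from $R$, and we put
$$
L(t,O):=\sum_{z\in O}\sum_{w\in R}\Theta_t(z,w),\qquad
k:=\sum_{w\in R}\Theta_t(0,w).
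$$
These are integers, since $f_t$ permutes the pairs over which we sum. In
particular, $k$ does not depend on $t$.

The functions $w\mapsto\Theta_0(0,w)$ and
$w\mapsto\sum_{z\in Q_j}\Theta_0(z,w)$ are the functions $\F K$ of
$\varphi$ for the classes $\F a$ and $\F a_j$ respectively. Therefore,
by the choice of $R$, the integer $\ell:=L(0,Q)$ satisfies
\begin{equation}\label{Eq:ell}
\ell\not\equiv0,\qquad\ell\not\equiv qk,\qquad
\ell\not\equiv L(0,Q_j)\quad(1\leq j\leq s)\pmod m .
\end{equation}
Denote the orbit of $x$ under $f_t$ by $O_t(x)$ and define
$$
E:=\{(t,x)\in[0,1]\times\B A\,|\,(f_t,x)\in W(\gamma)
\text{ and }L(t,O_t(x))=\ell\}.
$$
By Lemma \ref{L:clopen} and the continuity of $L$, this set is open and
closed in the set of pairs $(t,x)\in[0,1]\times\B A$ with $f_t^qx=x$. By
the last condition in \eqref{Eq:ell} we have $E_0=Q$. All points of $Q$
have the same nonzero index for $\varphi^q$, so the index on $E_0$ is
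nonzero.

Let us check that $E$ is compact. Let $(t_n,x_n)\in E$ and put
$O_n=O_{t_n}(x_n)$. If $x_n\to0$ then all $q$ points of $O_n$ tend to
$0$, and so $L(t_n,O_n)\to qk$. This contradicts the second condition in
\eqref{Eq:ell}. If $x_n\to\infty$ then all points of $O_n$ tend to
$\infty$. As $z\to\infty$, the whole trajectory of $z$ along our path in
$\HH$ tends to $\infty$, while the trajectories of the points of $R$ are
bounded. Hence $\Theta_t(z,w)-\Theta_t(z,0)\to0$, uniformly in $t$ and
$w\in R$. It follows that
$$
L(t_n,O_n)-m\sum_{z\in O_n}\Theta_{t_n}(z,0)\longrightarrow0 .
$$
The sum is an integer, so $m$ divides $\ell$. This contradicts the first
condition in \eqref{Eq:ell}.

Lemma \ref{L:continuation} now gives $f_1\in\CC(\gamma)$. Thus the type
of $R$ forces $\gamma$. A rotation of order $m$ has no orbit of period
$q$ in $\B A$, so this type is pseudo-Anosov by Lemma~\ref{L:dichotomy}.
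\end{proof}

\subsection{Proof of Theorem \ref{T:forcing}}\label{SS:proof_forcing}

Represent a pseudo-Anosov type $\beta$ by $(\varphi,P)$. Lemma
\ref{L:prime}, applied to the class $\F a$, gives a primitive orbit of
$\varphi$ in $\B A\setminus P$. Proposition \ref{P:interpolation} then
gives primitive orbits in $\B A\setminus P$ of pseudo-Anosov type and
arbitrarily large period. Their types are forced by $\beta$ according to
Proposition \ref{P:persistence}.

Now let $\beta$ be primitive and suppose that it forces a primitive type
$\gamma\neq\beta$. Then $\varphi$ has an orbit $Q$ of type $\gamma$, and
$Q$ is different from the orbit $P$. Proposition \ref{P:persistence}
gives (1). For (2) let $\delta$ be the type of the orbit $R$ from
Proposition \ref{P:interpolation}, with $m$ larger than the periods of
$P$ and $Q$. It forces $\gamma$, and it is forced by $\beta$ by
Proposition \ref{P:persistence}.
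\qed

\section{Construction of the invariants}\label{S:invariants}

In this section $S$ is the closed annulus or a closed surface of
positive genus. Let $\CC_S(\beta)\subset\Homeo_0(S)$ be the set of maps
exhibiting $\beta$.

\subsection{Closed conditions}

\begin{lemma}\label{L:closed}
Let $\beta$ be a primitive pseudo-Anosov type. The set $\CC_S(\beta)$ is
closed and invariant under conjugation. If $\beta$ forces a primitive
type $\gamma\neq\beta$ then $\CC_S(\beta)\subset\Int\CC_S(\gamma)$.
\end{lemma}

\begin{proof}
Conjugate maps have conjugate models. If $f_n\to f$ then each model of
$f$ is a limit of models of the $f_n$. Together with Theorem
\ref{T:forcing}(1) this proves everything except that $\CC_S(\beta)$ is
closed.

Let $f_n\to f$ and let $(\hat f_n,x_n)\in W(\beta)$, where $\hat f_n$ is
a model of $f_n$. By Lemma \ref{L:clopen} it is enough to arrange, along
a subsequence, that $\hat f_n$ converges to a model of $f$ and that
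$x_n$ stays in a compact subset of $\B A$.

If $S=A$ then the models converge, and $x_n\in A$ by Lemma
\ref{L:basic}(4).

If $S$ is the torus, let $T$ generate the deck group of $\B A\to S$. It
commutes with all models. Write $\hat f_n=T^{k_n}g_n$, where the lifts
$g_n$ converge to a lift of $f$. The vertical displacements of the $g_n$
are uniformly bounded and $\hat f_n$ has a periodic point, so the
integers $k_n$ are bounded. We may assume that they are constant. A
power of $T$ moves $x_n$ into a fixed compact fundamental domain without
changing the type of its orbit.

If $S$ has higher genus, give it a hyperbolic metric and write
$\B A=\B H^2/\langle T\rangle$. The models are induced by the lifts
$\tilde f_n$ to $\B H^2$ which commute with all deck transformations.
These lifts converge uniformly to the corresponding lift of $f$ and have
uniformly bounded displacement. Let $q$ be the period of $\beta$ and let
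$\tilde x_n$ be a lift of $x_n$. Since $\beta$ is primitive and $q\geq2$,
we have $\tilde f_n^q\tilde x_n=T^{p_n}\tilde x_n$ with $p_n\neq0$. Thus
the distances
$$
d(\tilde x_n,T\tilde x_n)\leq d(\tilde x_n,T^{p_n}\tilde x_n)
$$
are bounded. So $x_n$ stays at bounded distance from the closed geodesic
of $\B A$.
\end{proof}

\subsection{Proof of Theorem \ref{T:invariant}}

Put $\delta_1=\beta$ and $\delta_0=\gamma$. Applying Theorem
\ref{T:forcing}(2) repeatedly at midpoints, we obtain primitive
pseudo-Anosov types $\delta_t$ for all dyadic $t\in(0,1)$. If $s<t$ are
neighbours at some stage of the construction then $\delta_t$ forces
$\delta_s$ and differs from it. By Lemma \ref{L:closed} the sets
$C_t:=\CC_S(\delta_t)$ are closed for $t>0$, and
$$
C_t\subset\Int C_s\qquad\text{for all dyadic }0\leq s<t\leq1 .
$$
Define
$$
u(f):=\sup\{t>0\,|\,f\in C_t\},
$$
where the supremum of the empty set is $0$. This is a conjugacy
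invariant. It is equal to $1$ on $C_1$ and to $0$ outside $C_0$. It is
continuous because the sets
$$
\{u>r\}=\bigcup_{t>r}\Int C_t\quad(0\leq r<1),\qquad
\{u\geq r\}=\bigcap_{0<t<r}C_t\quad(0<r\leq1)
$$
are open and closed respectively.
\qed

\subsection{Proof of Corollary \ref{C:chaos}}

Suppose that $f$ exhibits a pseudo-Anosov type. Using the first
assertion of Theorem \ref{T:forcing} twice, we find distinct primitive
pseudo-Anosov types $\beta$ and $\gamma$ such that $f$ exhibits $\beta$
and $\beta$ forces $\gamma$. Let $u$ be given by Theorem
\ref{T:invariant}. If $g$ is weakly conjugate to $f$ then $u(g)=1$, so
$g$ exhibits $\gamma$.

If $f$ and $g$ are weakly conjugate then so are $f^n$ and $g^n$, because
taking powers is continuous and commutes with conjugation. The model of
an annulus homeomorphism has the same entropy as the homeomorphism
itself, since outside $A$ its ergodic measures are carried by invariant
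circles and the two poles. The second statement now follows from (PA4).
\qed

\section{Nontriviality of the invariants}\label{S:values}

\subsection{Proof of Theorem \ref{T:fixed}}\label{SS:proof_fixed}

The function $\Theta$ of a loop in $\HH$ is continuous and integer
valued on a connected space, hence constant. So the three integers are
determined, up to a common additive constant, by the isotopy class of
the model relative to $\{0,x,y,\infty\}$.

A mapping class of the sphere fixing each of four marked points is
either pseudo-Anosov or a power, possibly trivial, of a Dehn twist. In
the second case the twisting curve bounds a disc in $\B C$ containing
exactly two of the points $0,x,y$. The class is then represented by the
end of a path in $\HH$ supported in a slightly larger disc, which misses
the third point. For this path the two integers involving the third
point vanish, contrary to the hypothesis. So the type is pseudo-Anosov,
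and Corollary \ref{C:chaos} applies.
\qed

\subsection{Proof of Corollary \ref{C:horseshoe}}
\label{SS:proof_horseshoe}

Let $g$ be the iterate having the horseshoe. Choose a branch of
$\frac1{2\pi}\arg$ on the rectangle, and define the weights of the two
vertical strips as in \eqref{Eq:weight}, with $\F K=\Theta(0,\cdot)$.
They are integers $a\neq b$. Put $h=g^{32}$. Each word of length $32$
defines a vertical strip, mapped by $h$ onto a horizontal strip. Its
weight is $32a+j(b-a)$, where $j$ counts the occurrences of the second
symbol.

Choose five strips with $j=2,4,8,16,32$. Their weights are even and
distinct, and no three of them form an arithmetic progression. Any
sequence of five distinct numbers has a monotone subsequence of length
three. Hence among these strips there are $V_1,V_2,V_3$ such that $V_2$
lies between $V_1$ and $V_3$, and $hV_2$ lies between $hV_1$ and $hV_3$.
Let $k_i$ be the weight of $V_i$ and let $x_i\in V_i$ be fixed by $h$.
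Let $w\in V_1$ satisfy $hw\in V_3$ and $h^2w=w$. From now on $\Theta$
refers to $h$, so that $\Theta(0,x_i)=k_i$.

Let $\alpha=\frac1{2\pi}d\arg(z-x_2)$. The function $\Theta(x_2,\cdot)$
is a primitive of $h^*\alpha-\alpha$. Take paths $c_1$ in $V_1$ from
$x_1$ to $w$, and $c_3$ in $V_3$ from $x_3$ to $hw$. By \eqref{Eq:K},
$$
\Theta(x_2,w)+\Theta(x_2,hw)-\Theta(x_2,x_1)-\Theta(x_2,x_3)
=\int_{hc_1-c_3+hc_3-c_1}\alpha .
$$
The loop on the right runs successively in $hV_1$, $V_3$, $hV_3$ and
$V_1$. These strips lie on the four sides of $V_2\cap hV_2$, which
contains $x_2$. So the integral is $\pm1$.

If $\Theta(x_2,x_i)$ is odd for $i=1$ or $i=3$ then Theorem
\ref{T:fixed} applies to $h$ and the points $x_2,x_i$. Otherwise
$\Theta(x_2,w)+\Theta(x_2,hw)$ is odd. Then the theorem applies to $h^2$
and the points $x_2,w$, for which the other two integers are the
distinct even numbers $2k_2$ and $k_1+k_3$. In both cases Corollary
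\ref{C:chaos} finishes the proof.
\qed

\subsection{A family of homeomorphisms}\label{SS:family}

Fix $c\in\B R$ and pairwise disjoint open intervals
$J_k\subset(c,c+\frac12)$, $k\in\B N$, converging to $c$. Let $g_s$,
$s\in[0,1]$, be the isotopy from Example \ref{E:twists}, extended to
$\B A$ by the identity. Write
$$
g_s(\xi,\eta)=(\xi+v_s(\xi,\eta),\,w_s(\xi,\eta)),
$$
where $v_s$ is real valued and continuous in all variables, and $v_0=0$.
For integers $n\geq1$ and $j$ the formula
$$
G_s(\xi,\eta):=
\Bigl(\xi+\frac{j+v_s(n\xi,\eta)}n,\ w_s(n\xi,\eta)\Bigr)
$$
defines a lift of $g_s$ to the $n$-fold cover of $\B A$. For each $k$
choose $n$ and $j$ so that $(j+v_s)/n$ takes all its values in $J_k$,
and call the resulting isotopy $G^k_s$. The map $G^k_0$ is the rotation
by $j/n$, and $G^k_s$ agrees with this rotation outside
$A=\B R/\B Z\times[0,1]$.

By Theorem \ref{T:fixed} the map $g_1$ is isotopic to a pseudo-Anosov
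map relative to two points. A lift of the latter to a cover branched
over $0$ and $\infty$ is again pseudo-Anosov. So $G_1^k$ has an invariant
set of pseudo-Anosov type. By Theorem \ref{T:forcing} there are distinct
primitive pseudo-Anosov types $\beta_k$ and $\gamma_k$ with
$$
G_1^k\in\CC(\beta_k)\subset\CC(\gamma_k).
$$
The corresponding orbits lie in $A$ by Lemma \ref{L:basic}(4), and the
rotation number of $\gamma_k$ belongs to $J_k$ modulo $\B Z$.

Choose disjoint closed intervals $I_k\subset(0,1)$ converging to $0$.
Let $I_k'$ be the middle third of $I_k$ and put
$A_k=\B R/\B Z\times I'_k$. For $t\in[0,1]^{\B N}$ define
$f_t\colon A\to A$ as follows.
\begin{itemize}
\item
On $A_k$ it is the restriction of $G^k_{t_k}$ to $A$, rescaled
vertically.
\item
On the two outer thirds of $\B R/\B Z\times I_k$ it rotates each
horizontal circle, by an angle varying linearly between the value $j/n$
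chosen for $k$ and the value $c$.
\item
Elsewhere it is the rotation by $c$.
\end{itemize}
On $\B R/\B Z\times I_k$ the distance from $f_t$ to the rotation by $c$
tends to zero as $k\to\infty$, uniformly in $t$. Hence $f_t$ is a
homeomorphism and depends continuously on $t$. Lemma \ref{L:basic} gives
the following.

\begin{lemma}\label{L:faces}
Suppose that an element of $\HH$ agrees with $f_t$ on $A$. If $t_k=1$
then it has an orbit of type $\beta_k$. Each of its orbits of
pseudo-Anosov type contained in $A$ has rotation number in $J_i$ modulo
$\B Z$, for some $i$ with $t_i\neq0$.
\qed
\end{lemma}

\subsection{Proof of Theorem \ref{T:cube}}\label{SS:proof_cube}

Take the above family with $c=0$. Its members fix $\partial A$. For
$t=0$ the map has the form $(\xi,\eta)\mapsto(\xi+\tau(\eta),\eta)$ with
$\tau(0)=\tau(1)=0$. So the whole family lies in the identity component
of $\Homeo(A,\partial A)$.

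If $S=A$ or $S$ is closed, put $S'=S$. Otherwise let $S'$ be the double
of $S$; doubling is a continuous homomorphism
$\Homeo_0(S)\to\Homeo_0(S')$. When $S'$ is closed, we use the annular
cover defined by the core of $A$, and identify it with $\B A$ so that
$\B R/\B Z\times[0,1]$ is a lift of $A$. Let $u_k$ be the invariant which
Theorem \ref{T:invariant} associates with $\beta_k$ and $\gamma_k$ on
$S'$, pulled back to $\Homeo_0(S)$.

If $t_k=1$ then $u_k(f_t)=1$ by Lemma \ref{L:faces}. Let $t_k=0$. We
claim that no model has an orbit of type $\gamma_k$. For $S=A$ this
follows from Lemma \ref{L:faces}, because the intervals $J_i$ are
disjoint modulo $\B Z$. For closed $S'$, consider the model which is the
identity outside the preimage of $A$ and, in the case of the double, of
the mirror image of $A$. On the torus the other models have no periodic
points. Each component of the preimage is invariant, and it is either a
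strip or a compact annulus. Periodic orbits in a strip have rotation
number zero by Lemma \ref{L:basic}(2). On a compact annulus the model is
a copy of $f_t$, possibly reflected. So its orbits of pseudo-Anosov type
have rotation numbers in $\pm J_i$ with $i\neq k$. None of these numbers
belongs to $J_k$ modulo $\B Z$. This proves the claim, and so
$u_k(f_t)=0$.

By the Poincar\'e--Miranda theorem, for every $d$ the map
$t\mapsto(u_1(f_t),\dots,u_d(f_t))$ is onto $[0,1]^d$. Therefore the
image of $t\mapsto(u_k(f_t))_k$ is dense in the Hilbert cube. It is also
compact, so the map is surjective.
\qed

\subsection{Proof of Theorem \ref{T:torus}}

Take the family of Section \ref{SS:family} with $c\in(a,b)$ and
$J_k\subset(c,b)$. Write the torus as the union of $A$ and a second
horizontal annulus. Extend $f_t$ to the latter by
$(\xi,\eta)\mapsto(\xi+\tau(\eta),\eta)$, where $\tau$ is continuous, has
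image $[a,b]$, and is equal to $c$ at both ends. The natural lift to the
plane has horizontal displacements in $[a,b]$, and its iterates have
uniformly bounded vertical displacement. Every number in $[a,b]$ is the
rotation number of an invariant circle. So the rotation set is
$[a,b]\times\{0\}$ for all $t$.

Let $u_k$ be associated with $\beta_k$ and $\gamma_k$ by Theorem
\ref{T:invariant}. Only the model preserving the lifts of $A$ has
periodic points. Its orbits of pseudo-Anosov type lie in these lifts by
Lemma \ref{L:basic}(4). So Lemma \ref{L:faces} gives $u_k(f_t)=t_k$
whenever $t_k\in\{0,1\}$. Surjectivity follows as in Section
\ref{SS:proof_cube}.
\qed

\subsection{Proof of Corollary \ref{C:classes}}\label{SS:proof_classes}

For the disc there is a single class by the Alexander trick. For the
sphere this is observed in \cite[Section 1.2]{LPSW}. Any other surface
contains an annulus with noncontractible core, and Theorem \ref{T:cube}
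gives continuum many classes.

Let $\Phi$ be a continuous conjugacy invariant with values in $\B R^d$.
Restrict the map $t\mapsto\Phi(f_t)$ to the boundary of $[0,1]^{d+1}$,
setting the remaining coordinates equal to zero. By the Borsuk--Ulam
theorem it takes the same value at two points $t$ and $t'$ symmetric
about the centre. They lie on opposite faces, so
$u_k(f_t)\neq u_k(f_{t'})$ for some $k$. Thus $\Phi$ takes the same value
on two maps which are not weakly conjugate.
\qed

\begin{thebibliography}{99}

\bibitem{AF}
D. Asimov and J. Franks,
Unremovable closed orbits,
in \emph{Geometric dynamics}, Lecture Notes in Math. 1007,
Springer, 1983, 22--29.

\bibitem{BHMMW}
J. Bowden, S. Hensel, K. Mann, E. Militon and R. Webb,
Rotation sets and actions on curves,
\emph{Adv. Math.} 408 (2022).

\bibitem{BHW}
J. Bowden, S. Hensel and R. Webb,
Quasi-morphisms on surface diffeomorphism groups,
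\emph{J. Amer. Math. Soc.} 35 (2022), 211--231.

\bibitem{B92}
P. Boyland,
Rotation sets and monotone periodic orbits for annulus homeomorphisms,
\emph{Comment. Math. Helv.} 67 (1992), 203--213.

\bibitem{B94}
P. Boyland,
Topological methods in surface dynamics,
\emph{Topology Appl.} 58 (1994), 223--298.

\bibitem{FLP}
A. Fathi, F. Laudenbach and V. Po\'enaru,
\emph{Travaux de Thurston sur les surfaces},
Ast\'erisque 66--67, 1979.

\bibitem{GK}
\'S. R. Gal and J. K\k edra,
$\int_x^{hx}g^*\alpha-\alpha$,
arXiv preprint, May 2011.

\bibitem{Hall}
T. Hall,
Unremovable periodic orbits of homeomorphisms,
\emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991), 523--531.

\bibitem{Handel}
M. Handel,
Global shadowing of pseudo-Anosov homeomorphisms,
\emph{Ergodic Theory Dynam. Systems} 5 (1985), 373--377.

\bibitem{JL}
Y. Jia and Y. Long,
Fine projection complex and subsurface homeomorphisms with positive
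stable commutator length,
arXiv:2604.12974.

\bibitem{Jiang}
B. Jiang,
\emph{Lectures on Nielsen fixed point theory},
Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{Kwapisz}
J. Kwapisz,
Combinatorics of torus diffeomorphisms,
\emph{Ergodic Theory Dynam. Systems} 23 (2003), 559--586.

\bibitem{LPSW}
F. Le Roux, A. Passeggi, M. Sambarino and M. Wolff,
A note on weak conjugacy for homeomorphisms of surfaces,
arXiv:2407.01042.

\bibitem{LSV}
F. Le Roux, S. Seyfaddini and C. Viterbo,
Barcodes and area-preserving homeomorphisms,
\emph{Geom. Topol.} 25 (2021), 2713--2825.

\bibitem{Los}
J. Los,
On the forcing relation for surface homeomorphisms,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 85 (1997), 5--61.

\bibitem{Militon}
E. Militon,
Conjugacy class of homeomorphisms and distortion elements in groups of
homeomorphisms,
arXiv:1405.1000.

\bibitem{MZ}
M. Misiurewicz and K. Ziemian,
Rotation sets and ergodic measures for torus homeomorphisms,
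\emph{Fund. Math.} 137 (1991), 45--52.

\bibitem{Moser}
J. Moser,
\emph{Stable and random motions in dynamical systems},
Ann. of Math. Studies 77, Princeton University Press, 1973.

\end{thebibliography}

\end{document}
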